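\documentclass[reqno,11pt]{amsart}

\usepackage[a4paper,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Int}{\mathcal{O}}
\newcommand{\Hyp}{\mathcal{H}}
\DeclareMathOperator{\Syst}{Syst_{1}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\title{Short systoles from a single congruence class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and explicit proof that in each dimension $n\geq 2$ there are compact hyperbolic manifolds with arbitrarily small systole. We cut a congruence manifold along the hyperplanes orthogonal to all integral vectors of one length in one congruence class, and then double. The triangle inequality shows that these hyperplanes are disjoint, so no separability argument is needed. The construction also gives manifolds with systole $\epsilon\to0$ and volume $O(\epsilon^{-n})$.
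\end{abstract}

\maketitle

\section{Introduction}

A compact hyperbolic $n$-manifold is the quotient $M$ of hyperbolic space $\Hyp^n$ by a discrete group of isometries acting freely and cocompactly. Its \emph{systole} $\Syst(M)$ is the least length of a closed geodesic in $M$.

That the systole can be arbitrarily small is classical for surfaces, and is a consequence of Thurston's Dehn filling theorem for $n=3$. Agol \cite{Agol} proved it for $n=4$ by \emph{inbreeding}: one finds an arithmetic manifold with disjoint embedded totally geodesic hypersurfaces that pass very close to each other, cuts along them, and doubles. Belolipetsky and Thomson \cite{BT} and, independently, Bergeron, Haglund and Wise \cite{BHW} carried this out in all dimensions. The purpose of this note is to give a simpler proof of their theorem \cite[Theorem~1.1]{BT}, in the following explicit form.

\begin{theorem}\label{thm:main}
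Let $n\geq2$. For each integer $k\geq 2$ there is a compact hyperbolic $n$-manifold $M_k$ with a closed geodesic of length $4\artanh(2^{1/4}/k)$. In particular, for each $\epsilon>0$ some compact hyperbolic $n$-manifold has systole less than $\epsilon$.
\end{theorem}

The difficulty in inbreeding lies in making the hypersurfaces embedded and disjoint. The earlier proofs first choose two nearby rational hyperplanes, and then remove the intersections of their images by passing to finite covers. In \cite{Agol} and \cite{BHW} the covers come from the separability of geometrically finite subgroups. In \cite{BT} they come from an extension to number fields of a lemma of Margulis and Vinberg \cite{MV}, proved by a case analysis with norm estimates and applied to each hyperplane in turn. The later constructions of Douba \cite{Douba} and Douba and Huang \cite{DH} quote these results.

We choose the hyperplanes and the cover together. The normals of our two hyperplanes are
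\[ (1,k,0,\dots,0)\quad\text{and}\quad(1,-k,0,\dots,0). \]
They have the same length \emph{and are congruent modulo $2k$}, so the same is true of all their translates under the congruence subgroup of level $2k$. A computation of a few lines (Lemma~\ref{lem:sep}) shows that no two such vectors give hyperplanes closer than the original pair. This one inequality makes the hypersurface in the quotient embedded, compact and two-sided, and keeps it away from the interior of the short arc. There are no intersections left to remove. We also need neither the density of the commensurator nor the cocompactness of hyperplane stabilisers. The lemma is less general than \cite[Lemma~3.1]{BT}, which handles arbitrary disjoint rational hyperplanes, but the theorem does not require that generality.

Several ingredients are borrowed. Cutting and doubling is Agol's step. Controlling inner products of normals by a congruence is the idea of \cite{MV}. Combining this with a bound from the definite conjugate form is the idea of \cite{BT}, which is the closest earlier work and also contains explicit pairs of hyperplanes. The quadratic equation improves our modulus from $2k$ to $2k^2$, as it does for traces in Buser and Sarnak's construction of surfaces with \emph{large} systole \cite{BS}. What we add is the choice of two nearby normals in one congruence class, with a modulus just large enough to separate the whole class.

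Since the modulus is small, so is the volume.

\begin{theorem}\label{thm:volume}
For each $n\geq2$ there are constants $B_n,C_n>0$ and compact hyperbolic $n$-manifolds $N_j$ with $\Syst(N_j)\to0$ and
\[ \frac{C_n}{\Syst(N_j)^{n-2}}\leq\Vol(N_j)\leq\frac{B_n}{\Syst(N_j)^{n}}. \]
The lower bound also holds for the manifolds $M_k$ of Theorem~\ref{thm:main}.
\end{theorem}

The lower bound is that of \cite[Theorem~1.2]{BT}, and we only verify it for our manifolds. The upper bound improves on \cite[Proposition~4.2]{BT}, whose proof gives the exponent $8(n+1)^2$ in place of $n$.

Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from the separation lemma, which is proved in Section~\ref{sec:lemma}. These two sections contain the whole proof. Section~\ref{sec:volume} treats volumes, and Section~\ref{sec:remarks} comments on arithmeticity and on manifolds with cusps.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

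Let $\Int=\Z[\sqrt2]$, with Galois conjugation $(p+q\sqrt2)^\sigma=p-q\sqrt2$. On $\R^{n+1}$ put
\[ (x,y)=-\sqrt2\,x_0y_0+x_1y_1+\dots+x_ny_n,\qquad f(x)=(x,x), \]
and take $\Hyp^n=\{x: f(x)=-1,\ x_0>0\}$. A vector $v$ with $f(v)>0$ defines the hyperplane $H_v=v^\perp\cap\Hyp^n$. Let $\Gamma$ be the group of matrices in $\GL_{n+1}(\Int)$ that preserve $f$ and $\Hyp^n$, and let $\Gamma(m)$ be the finite-index subgroup of those congruent to the identity modulo $m$. We use three classical facts.

\begin{enumerate}
\item[(a)] The group $\Gamma$ is discrete and $\Gamma\backslash\Hyp^n$ is compact. Since $f^\sigma$ is positive definite, this follows from Godement's criterion \cite{BHC,MT}.
\item[(b)] For an integer $m\geq3$, the group $\Gamma(m)$ is torsion-free. Indeed, the kernel of $\GL_r(\Z)\to\GL_r(\Z/m\Z)$ is torsion-free by Minkowski's lemma \cite{Minkowski}, and $\Int^{n+1}\cong\Z^{2n+2}$.
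\item[(c)] If $f(u)=f(v)=a>0$ and $|(u,v)|>a$, then $H_u$ and $H_v$ are disjoint, their distance is realised by a common perpendicular, and $\cosh\dist(H_u,H_v)=|(u,v)|/a$ \cite[Section~3.2]{Ratcliffe}.
\end{enumerate}

Fix an integer $k\geq2$. By (a) and (b), $L=\Gamma(2k)\backslash\Hyp^n$ is a compact hyperbolic manifold. Set
\begin{equation}\label{eq:S}
\begin{gathered}
e_\pm=(1,\pm k,0,\dots,0),\qquad a=f(e_\pm)=k^2-\sqrt2,\\
S=\{v\in\Int^{n+1}: f(v)=a,\ v\equiv e_+ \bmod 2k\}.
\end{gathered}
\end{equation}
The set $S$ is invariant under $\Gamma(2k)$ and contains both $e_+$ and $e_-$. Since $(e_+,e_-)=-(k^2+\sqrt2)$, the hyperplanes $H_{e_+}$ and $H_{e_-}$ are joined by a common perpendicular $g$ whose length $\delta$ is given by
\begin{equation}\label{eq:delta}
\cosh\delta=\frac{k^2+\sqrt2}{k^2-\sqrt2},\qquad\text{that is,}\qquad \delta=2\artanh\frac{2^{1/4}}{k}.
\end{equation}
Lemma~\ref{lem:sep} below says that $|(u,v)|\geq k^2+\sqrt2$ for all distinct $u,v\in S$. By (c),
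\begin{equation}\label{eq:sep}
\dist(H_u,H_v)\geq\delta\qquad\text{for all distinct }u,v\in S.
\end{equation}

Let $Y=\bigcup_{v\in S}H_v$. By \eqref{eq:sep}, an open ball of radius $\delta/2$ meets $H_v$ for at most one $v\in S$. Hence $Y$ is a closed subset of $\Hyp^n$ and an embedded totally geodesic hypersurface, co-oriented by the normals $v$. The group $\Gamma(2k)$ preserves $Y$ and its co-orientation. The image $\Sigma$ of $Y$ in $L$ is therefore a compact, embedded, two-sided totally geodesic hypersurface, possibly disconnected. An interior point of $g$ has distance strictly between $0$ and $\delta$ from $H_{e_+}$, so by \eqref{eq:sep} it does not lie in $Y$.

Cut $L$ along $\Sigma$. The segment $g$ projects to a geodesic arc in one component $M'$ of the result, and this arc is perpendicular to $\partial M'$ at both ends. As $M'$ is compact with totally geodesic boundary, its double $M_k$ is a compact hyperbolic $n$-manifold. The two copies of the arc form a closed geodesic in $M_k$ of length $2\delta=4\artanh(2^{1/4}/k)$, which tends to $0$ as $k\to\infty$. \qed

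\section{The separation lemma}\label{sec:lemma}

Theorem~\ref{thm:main} uses only the case $k\in\Z$ of the lemma, where $k^\sigma=k$. The general case has the same proof and is used in Section~\ref{sec:volume}.

\begin{lemma}\label{lem:sep}
Let $k\in\Int$ satisfy $k\geq2$ and $k^\sigma\geq2$, and let $a=k^2-\sqrt2$. If $u,v\in\Int^{n+1}$ are distinct, $f(u)=f(v)=a$ and $u\equiv v\bmod 2k$, then
\[ |(u,v)|\geq k^2+\sqrt2. \]
\end{lemma}

\begin{proof}
Write $u-v=2kz$ with $z\in\Int^{n+1}$, and let $c=f(z)\in\Int$. Expanding $f(u-v)=4k^2c$ gives
\begin{equation}\label{eq:product}
(u,v)=a-2k^2c.
\end{equation}
Since $2k^2-a=k^2+\sqrt2$, it is enough to prove that $|c|\geq1$.

The form $f^\sigma=\sqrt2\,x_0^2+x_1^2+\dots+x_n^2$ is the square of a Euclidean norm, in which $u^\sigma$ and $v^\sigma$ are distinct vectors of length $\sqrt{a^\sigma}$. By the triangle inequality,
\[ 0<c^\sigma=\frac{f^\sigma(u^\sigma-v^\sigma)}{4(k^\sigma)^2}\leq\frac{a^\sigma}{(k^\sigma)^2}=1+\frac{\sqrt2}{(k^\sigma)^2}<\frac32. \]
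Suppose that $|c|<1$. Then $|c-c^\sigma|<5/2<2\sqrt2$. But $c-c^\sigma$ is an integer multiple of $2\sqrt2$, so $c=c^\sigma$. Thus $c$ is a rational integer with $0<c<1$, which is absurd.
\end{proof}

\section{Proof of Theorem \ref{thm:volume}}\label{sec:volume}

Let $k\in\Int$ be as in Lemma~\ref{lem:sep}, and define $S$ and $\delta$ by \eqref{eq:S} and \eqref{eq:delta}. The construction of Section~\ref{sec:proof} works unchanged if $\Gamma(2k)$ is replaced by any torsion-free subgroup $\Lambda<\Gamma$ of finite index that preserves $S$. It gives a piece $M'$ of $L=\Lambda\backslash\Hyp^n$ whose double $M$ satisfies
\begin{equation}\label{eq:upper}
\Syst(M)\leq2\delta=O(1/k),\qquad \Vol(M)\leq2\,|\Gamma:\Lambda|\,\Vol(\Gamma\backslash\Hyp^n).
\end{equation}

Lift the closed geodesic of length $2\delta$ to a line $A$ in the universal cover of $M$. Two consecutive lifts of $\partial M'$ along $A$ are perpendicular to $A$ and at distance $\delta$. The reflections in them both cover the involution that exchanges the halves of $M$. Their product $\tau$ therefore lies in $\pi_1(M)$, and it translates along $A$ by $2\delta$ without rotation.

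\subsection*{The lower bound}
We first show, as in \cite{DH}, that $\Syst(M)=2\delta$ for large $k$. Since $\Gamma$ is cocompact, the translation lengths of its elements of infinite order have a lower bound $s>0$. Assume that $2\delta<s$. A closed geodesic of $M$ that misses $\partial M'$, or lies in it, gives a closed geodesic of $L$, and so has length at least $s$. Any other closed geodesic crosses $\partial M'$ transversally and changes halves at each crossing, so it is cut into at least two arcs. Each arc, viewed in $L$, lifts to a segment joining two different hyperplanes of $Y$. By \eqref{eq:sep} the total length is at least $2\delta$. Thus $\Syst(M)=2\delta$, and consequently $\tau$ generates the stabiliser of $A$ in $\pi_1(M)$.

We now use the tube argument indicated in \cite[Remark~4.1]{BT}; see also \cite{Reznikov}. By the Margulis lemma \cite[Chapter~D]{BP}, there is $\mu>0$, depending only on $n$, such that two nontrivial elements of $\pi_1(M)$ which move a common point by less than $\mu$ have the same axis. A point at distance $r$ from $A$ is moved by $\tau$ through a distance $d$ with $\sinh(d/2)=\cosh r\sinh\delta$. So for $2\delta<\mu$ the points moved by less than $\mu$ form a tube $T$ about $A$ of radius $R$, where
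\[ \cosh R=\sinh(\mu/2)/\sinh\delta. \]
If $\gamma\in\pi_1(M)$ and $\gamma T$ meets $T$, then $\gamma\tau\gamma^{-1}$ has axis $A$, whence $\gamma\in\langle\tau\rangle$. Therefore $\langle\tau\rangle\backslash T$ embeds in $M$, and
\[ \Vol(M)\geq2\delta\,\omega_{n-1}\sinh^{n-1}R, \]
where $\omega_{n-1}$ is the volume of the unit ball in $\R^{n-1}$. As $\delta\to0$, the right side is asymptotic to a positive constant times $\delta^{2-n}$. This proves the lower bound once $k$ exceeds a constant depending on $n$. That excludes only finitely many of the $M_k$ and of the $N_j$ defined below, and these are covered by decreasing $C_n$.

\subsection*{The upper bound}
The unit $\eta=3+2\sqrt2<6$ satisfies $\eta^\sigma=\eta^{-1}$. Given $j\geq2$, we can therefore choose $m\in\Z$ so that $k=3^j\eta^m$ has $2\leq k^\sigma<12$. Since $kk^\sigma=9^j$, we have $k>9^j/12>2$. Let
\[ \Lambda=\{\gamma\in\Gamma(3):\gamma e_+\equiv e_+\bmod 2k\}. \]
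This group is torsion-free, has finite index and preserves $S$. Let $N_j$ be the resulting manifold.

The index $|\Gamma(3):\Lambda|$ is the size of the orbit of $e_+$ modulo $2k\Int=2\cdot3^j\Int$. It is thus at most $4^{n+1}\nu_j$, where $\nu_i$ denotes the number of solutions of $f(x)=-\sqrt2$ in $(\Int/3^i\Int)^{n+1}$. For $i\geq1$ we have
\[ f(x+3^iy)\equiv f(x)+2\cdot3^i(x,y)\pmod{3^{i+1}}. \]
If $x$ is a solution modulo $3^i$, then $y\mapsto2(x,y)$ is a nonzero linear form over the field $\Int/3\Int$ of nine elements, because it does not vanish at $x$. Hence $\nu_{i+1}=9^n\nu_i$. As $\nu_1\leq9^{n+1}$, we obtain
\[ |\Gamma(3):\Lambda|\leq4^{n+1}\,9^{nj+1}\leq 9\cdot4^{n+1}(12k)^n. \]
By \eqref{eq:upper}, $\Syst(N_j)=O(1/k)$ and $\Vol(N_j)=O(k^n)$, with constants depending only on $n$. Since $k\to\infty$ with $j$, the theorem follows. \qed

\section{Remarks}\label{sec:remarks}

\subsection{Arithmeticity}
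Inbred manifolds over a fixed field are non-arithmetic once the systole is small enough; see \cite{Agol} and \cite[Section~5.1]{BT}. Here \emph{every} $M_k$ is non-arithmetic, by the usual integrality test (compare \cite{Douba}). For an element $\gamma$ of an arithmetic lattice, the eigenvalues of $\Ad\gamma$ are algebraic integers. For the translation $\tau$ of Section~\ref{sec:volume} these eigenvalues include $e^{\pm2\delta}$. If $M_k$ were arithmetic, then
\[ e^\delta+e^{-\delta}-2=\frac{4\sqrt2}{k^2-\sqrt2} \]
would be an algebraic integer. Its norm is $-32/(k^4-2)$, which is not in $\Z$ for any integer $k\geq2$.

\subsection{Non-compact manifolds}
The same vectors give the cusped version of the theorem, noted in \cite[Section~5.3]{BT}. Replace $\Int$ by $\Z$ and $f$ by $-x_0^2+x_1^2+\dots+x_n^2$. Then $L$ has finite volume \cite{BHC}, $a=k^2-1$ and $\delta=2\artanh(1/k)$. In \eqref{eq:product} we now have $c\in\Z$. So distinct vectors of $S$ give disjoint hyperplanes, which are asymptotic if $c=0$ and at distance at least $\delta$ otherwise. The family is locally finite because $\Z^{n+1}$ is discrete.

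Each $v\in S$ has $v_1\equiv k\bmod 2k$, and so $|v_1|\geq k$. If $H_v$ met the interior of $g$, it would be asymptotic to both $H_{e_+}$ and $H_{e_-}$. Then $(v,e_+)=a=(v,e_-)$, which forces $v_1=0$, a contradiction. Cutting and doubling therefore gives a complete manifold of finite volume with a closed geodesic of length $2\delta$.

Finally, $f(v)=k^2-1$ and $|v_1|\geq k$ imply $|v_2|<|v_0|$. Hence $Y$ misses the ray from the midpoint $(1,0,\dots,0)$ of $g$ towards the rational isotropic vector $(1,0,1,0,\dots,0)$. This ray runs out a cusp of $L$, so $M'$ and its double are non-compact.

\begin{thebibliography}{99}

\bibitem{Agol}
I.~Agol, \emph{Systoles of hyperbolic $4$-manifolds}, preprint (2006), arXiv:math/0612290.

\bibitem{BT}
M.~V. Belolipetsky and S.~A. Thomson, \emph{Systoles of hyperbolic manifolds}, Algebr. Geom. Topol. \textbf{11} (2011), 1455--1469.

\bibitem{BP}
R.~Benedetti and C.~Petronio, \emph{Lectures on hyperbolic geometry}, Universitext, Springer, 1992.

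\bibitem{BHW}
N.~Bergeron, F.~Haglund and D.~T. Wise, \emph{Hyperplane sections in arithmetic hyperbolic manifolds}, J. Lond. Math. Soc. (2) \textbf{83} (2011), 431--448.

\bibitem{BHC}
A.~Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. (2) \textbf{75} (1962), 485--535.

\bibitem{BS}
P.~Buser and P.~Sarnak, \emph{On the period matrix of a Riemann surface of large genus}, Invent. Math. \textbf{117} (1994), 27--56.

\bibitem{Douba}
S.~Douba, \emph{Systoles of hyperbolic hybrids}, Tunis. J. Math. \textbf{7} (2025), 193--198.

\bibitem{DH}
S.~Douba and J.~Huang, \emph{Density of systoles of hyperbolic manifolds}, C. R. Math. Acad. Sci. Paris \textbf{362} (2024); arXiv:2404.15927.

\bibitem{MV}
G.~A. Margulis and \`E.~B. Vinberg, \emph{Some linear groups virtually having a free quotient}, J. Lie Theory \textbf{10} (2000), 171--180.

\bibitem{Minkowski}
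H.~Minkowski, \emph{Zur Theorie der positiven quadratischen Formen}, J. Reine Angew. Math. \textbf{101} (1887), 196--202.

\bibitem{MT}
G.~D. Mostow and T.~Tamagawa, \emph{On the compactness of arithmetically defined homogeneous spaces}, Ann. of Math. (2) \textbf{76} (1962), 446--463.

\bibitem{Ratcliffe}
J.~G. Ratcliffe, \emph{Foundations of hyperbolic manifolds}, 2nd ed., Graduate Texts in Mathematics 149, Springer, 2006.

\bibitem{Reznikov}
A.~Reznikov, \emph{The volume and the injectivity radius of a hyperbolic manifold}, Topology \textbf{34} (1995), 477--479.

\end{thebibliography}

\end{document}
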